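\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\mx}{m_{\times}}

\begin{document}

\title{Maximum matching parameterized by modular-width\\ and $P_4$-sparseness: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coudert, Ducoffe and Popa (SODA 2018) showed how to compute a maximum matching in $\Oh(k^4 \cdot n+m)$ time, where $k$ is the modular-width or the $P_4$-sparseness of the input graph. We give a short proof of their theorem for both parameters.

At a small node of the modular decomposition, we turn each module into a clique and a stable set, and find augmenting paths in a small sample of the vertices. At a large node, we show that a greedy matching is at most four edges short of optimal. The algorithm does not need to know $k$ or to recognize any special graph, and the only matching subroutine it imports is the search for one augmenting path. A standard gadget then lowers the running time to $\Oh(k^2 \cdot n+m)$.
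\end{abstract}

\section{Introduction}

No linear-time algorithm is known for {\sc Maximum Matching}, so it is natural to ask which structural restrictions allow one. Coudert, Ducoffe and Popa~\cite{CDP18} studied this question for two measures of how far a graph is from being a cograph: the {\em modular-width} $mw(G)$ and the {\em $P_4$-sparseness} $q(G)$. Their main theorem gives a deterministic $\Oh(k^4 \cdot n+m)$-time algorithm for $k=mw(G)$ and for $k=q(G)$.

Both halves of their proof are case analyses. For modular-width, they bound the ways in which an augmenting path can meet a module, project the path into a small witness subgraph, and repair the projection in six cases. For $P_4$-sparseness, they start from a known list of the large prime graphs that can occur. They recognize the graph at hand, and then run one of several exact algorithms, designed for discs, for spiders and for four kinds of spiked chains. Our purpose is to dispense with the repairs, the recognition step and the dedicated exact algorithms.

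\paragraph{Related work: matchings and modules.}
The closest work is by Kratsch and Nelles~\cite{KrN18}, whose proof is the simplest we know for modular-width. They observe that a module may be replaced by any graph of the same order and matching number. This reduces each node of the decomposition to a $b$-matching problem, which they solve with Gabow's strongly polynomial algorithm~\cite{Gab18}. The total time is $\Oh(k^2\log k \cdot n+m)$. Their reduction is short, but the algorithm it calls is substantial, and $P_4$-sparseness is not covered.

Ducoffe and Popa~\cite{DuP18} handle further families of large prime graphs, using intricate exact rules for pendant and anti-pendant modules. Hegerfeld and Kratsch~\cite{HeK19} show that phase-based matching algorithms take linear time on graphs with a bounded number of twin classes, but may need $\Omega(\sqrt n)$ phases on cographs. Finally, a recent preprint~\cite{OAI26} announces an $(n+m)^{1+o(1)}$-time algorithm for all graphs. It is randomized and its bound is not linear, so it does not imply the theorem considered here.

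\subsection{Our results}

We prove the theorem of~\cite{CDP18} with a single algorithm for $k=\min\{mw(G),q(G)\}$ (Theorem~\ref{thm:main}). The proof has two ingredients.

\paragraph*{\sc Twins.}
In every module we keep only a maximum matching, and we complete its vertex-set into a clique. Adjacency then depends only on which of $\Oh(k)$ classes the vertices belong to. Consequently an augmenting path can be moved into a small sample of the graph with nothing to repair (Lemma~\ref{lem:sample}). This step combines the witness subgraph of~\cite{CDP18}, the module replacement of~\cite{KrN18}, and the usual shortcut between twins (see~\cite{HeK19}). The combination needs neither the case analysis of the first paper nor the $b$-matching algorithm used in the second.

\paragraph*{\sc A bounded error.}
At a large node we can afford a constant number of linear-time augmentations, so a nearly maximum matching is enough. This way of finishing is standard (see, e.g.,~\cite{MNN18}). To get the matching, we insert the modules one by one, and treat a module with at most two non-neighbours by the rule for joins in cographs~\cite{YuY93}. Any one insertion may be suboptimal, but {\em the losses do not add up}: the total never exceeds four edges (Lemma~\ref{lem:peel}). To our knowledge this observation is new. The few large nodes to which it does not apply are handled by matching a spanning forest.

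\medskip
We import linear-time modular decomposition, the search for an augmenting path and, for $q(G)$ only, the structure theory of graphs with few $P_4$'s. All three are also imported in~\cite{CDP18}. No lemma proved in~\cite{CDP18} or~\cite{KrN18} is assumed.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} states the definitions and the imported results. Section~\ref{sec:matching} proves the theorem. Section~\ref{sec:quadratic}, which is not needed for that proof, replaces $k^4$ by $k^2$. The appendix translates the structure theory into the language of quotient graphs.

\section{Preliminaries}\label{sec:prelim}

The input is a finite simple graph with $n$ vertices and $m$ edges, given by adjacency lists. We write $\mu(G)$ for the size of a maximum matching of $G$. Given a matching $F$, the vertices outside $V(F)$ are {\em exposed}. An {\em $F$-augmenting path} joins two exposed vertices, and its edges are alternately outside and inside $F$. Exchanging the two kinds of edges along it enlarges $F$ by one.

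\begin{theorem}[\cite{Ber57,Edm65,GaT85}]\label{thm:search}
A matching $F$ is maximum exactly when no $F$-augmenting path exists. In linear time, one can find such a path or conclude that there is none.
\end{theorem}

We call one run of this algorithm a {\em search}.

\subsubsection*{Modular-width}

A vertex-set $M$ is a {\em module} if all its vertices have the same neighbours outside $M$. Contracting every set of a partition into modules yields the {\em quotient} of that partition. A graph of order at least four is {\em prime} if its nonempty proper modules are single vertices. If $G$ and $\overline G$ are connected and $n \geq 2$, then exactly one partition into modules has a prime quotient~\cite{Gal67}. We call the latter {\em the quotient of $G$}.

The {\em modular decomposition} is the rooted tree obtained by recursively dividing a graph into its components, the components of its complement, or the modules of the above partition. The tree and all its quotients can be computed in $\Oh(n+m)$ time~\cite{McS99}. The modular-width $mw(G)$ is the largest order of a prime quotient in the tree, or $2$ if there is none.

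We replace every node whose quotient is edgeless or complete by a binary tree. The resulting tree has fewer than $n$ internal nodes, and each quotient is prime or has two vertices.

\subsubsection*{Graphs with few $P_4$'s}

In a {\em $(q,q-3)$-graph}, every set of at most $q$ vertices contains at most $q-3$ induced $P_4$'s. This property passes to induced subgraphs. The least $q\geq 7$ for which $G$ has it is denoted by $q(G)$.

We call the following graphs {\em basic}. Only the vertices explicitly declared so are {\em free}.
\begin{itemize}
\item A {\em cycle} of length at least five.
\item A {\em thin spider}: a clique $c_1,\ldots,c_t$, $t\geq 2$, with one pendant vertex $s_i$ attached to each $c_i$.
\item A {\em spiked path}: a path $v_1,\ldots,v_t$, $t\geq 6$, with an optional vertex $x$ adjacent to $v_2,v_3$ and an optional vertex $y$ adjacent to $v_{t-2},v_{t-1}$. The vertices $v_1,v_t,x,y$ are free.
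\item A {\em spiked chain} (the spiked $p$-chain $Q_t$ of the literature). Its vertices are $v_1,\ldots,v_t$, $t\geq 6$, and any subset of $z_2,\ldots,z_{t-5}$. List them as
\[ v_1,\ v_2,\ v_3,\ z_2,\ v_4,\ z_3,\ v_5,\ \ldots,\ v_t, \]
with $z_i$ just after $v_{i+1}$. Two vertices are adjacent if and only if the earlier one has an even index, except that this rule is reversed for the pairs $v_i,v_{i+1}$. The vertices $v_1$, $v_t$ and all the $z_i$ are free.
\end{itemize}
Thin spiders and spiked chains are {\em split}, that is, partitioned into a clique and a stable set. The clique consists of the $c_i$, respectively of the vertices of even index. A {\em head} for such a graph is one more free vertex, whose neighbourhood is this clique. The head of a spiked chain obeys the adjacency rule above if we list it last.

A graph is {\em $p$-connected} if, however its vertices are divided into two nonempty sets, some induced $P_4$ meets both. We use two results due to Jamison, Olariu and Babel, in the form in which they are recalled in~\cite{CDP18}.

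\begin{theorem}[\cite{JaO95}]\label{thm:JO}
Suppose that $G$ and $\overline G$ are connected and $G$ is not $p$-connected. Then $G$ has a nonempty module $R$ such that $G-R$ is $p$-connected and its quotient is split. The neighbours of $R$ are exactly the vertices in the modules that form the clique of this quotient.
\end{theorem}

\begin{theorem}[\cite{Bab98,Bab00,BaO99}]\label{thm:Babel}
Let $G$ be a $p$-connected $(q,q-3)$-graph, $q\geq 7$, whose quotient $Q$ has more than $q$ vertices. Then $Q$ or $\overline Q$ is basic, and every vertex of $Q$ that is not free represents a single vertex of $G$.
\end{theorem}

Together they give the next lemma. The routine derivation, which follows the same route as the appendix of~\cite{CDP18}, is in Appendix~\ref{app:structure}.\footnote{In~\cite{CDP18} the head of a spiked chain is counted among the $z_i$. We keep it apart because, unlike $z_2,\ldots,z_{t-5}$, it lies on no induced $P_4$.}

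\begin{lemma}\label{lem:structure}
Let $G$ be a $(q,q-3)$-graph, $q\geq 7$, such that $G$ and $\overline G$ are connected and the quotient $Q$ of $G$ has more than $q+1$ vertices. Then $Q$ or $\overline Q$ is a cycle, a spiked path, a thin spider or a spiked chain, the last two possibly with a head. Every vertex of $Q$ that is not free represents a single vertex of $G$.
\end{lemma}

\section{Parameterized algorithms for {\sc Maximum Matching}}\label{sec:matching}

We process the decomposition tree from the leaves up. At a disjoint union, we concatenate the two matchings in constant time. At every other internal node we face the following problem, whose name we borrow from~\cite{DuP18}.

\begin{center}
\fbox{\begin{minipage}{.95\linewidth}
\begin{problem}[\textsc{Module Matching}]\
\begin{description}
\item[Input:] A graph $G=(V,E)$; a partition of $V$ into $r\geq 2$ modules $M_1,\ldots,M_r$, called the {\em parts}, with a connected quotient $Q$; a maximum matching $F_i$ of each $G[M_i]$.
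\item[Output:] A maximum matching of $G$.
\end{description}
\end{problem}
\end{minipage}}
\end{center}

An edge is {\em crossing} if its ends are in different parts. Let $\mx$ be the number of crossing edges, and let $\Delta=\mu(G)-\sum_i|F_i|$. Every vertex is on a crossing edge, so $|V|\leq 2\mx$.

Let $H$ be the spanning subgraph of $G$ formed by the crossing edges and the matchings $F_i$. It can be built in $\Oh(\mx)$ time. Let $H^*$ be obtained from $H$ by making each $V(F_i)$ a clique. We never build $H^*$ in full.

\begin{lemma}[cf.~\cite{CDP18,KrN18}]\label{lem:transfer}
Any matching of $G$ or of $H^*$ can be turned, in $\Oh(|V|)$ time, into a matching of $H$ of the same size. Hence $\mu(G)=\mu(H)=\mu(H^*)$.
\end{lemma}

\begin{proof}
The matching has at most $|F_i|$ edges inside $M_i$. In $G$ this holds because $F_i$ is maximum, and in $H^*$ because these edges lie in $V(F_i)$. Permute each $M_i$ so that these edges are sent to edges of $F_i$. Since the parts are modules, crossing edges are sent to crossing edges. The equalities follow because $H$ is a subgraph of both $G$ and $H^*$.
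\end{proof}

\subsection{Small quotients: augmenting paths among twins}\label{sec:small}

We call the $2r$ sets $V(F_i)$ and $M_i\setminus V(F_i)$ the {\em classes}. Whether two distinct vertices are adjacent in $H^*$ depends only on their classes. The {\em type} of an edge is the unordered pair of the classes of its ends.

\begin{definition}
A {\em sample} for a matching $F$ of $H^*$ consists of two exposed vertices from each class, and the ends of two edges of $F$ of each type. Whenever fewer than two are available, we take all of them.
\end{definition}

\begin{lemma}\label{lem:sample}
If a matching $F$ of $H^*$ is not maximum, then every sample for $F$ contains an $F$-augmenting path with at most two vertices in each class.
\end{lemma}

\begin{proof}
Let $P=(u_1,\ldots,u_{2\ell})$ be a shortest $F$-augmenting path in $H^*$. If $u_i$ and $u_j$ were in the same class, with $i<j$ both odd, then $(u_1,\ldots,u_i,u_{j+1},\ldots,u_{2\ell})$ would be a shorter one. Reversing $P$ gives the same conclusion for even indices. So $P$ has at most two vertices in each class, and therefore at most two edges of $F$ of each type.

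Replace the edges of $F$ on $P$ by distinct sampled edges of the same types, and the ends of $P$ by distinct sampled exposed vertices, so that every position keeps its class. The new vertices are distinct, and consecutive ones are adjacent because their classes have not changed. They form the required path.
\end{proof}

\begin{proposition}\label{prop:small}
{\sc Module Matching} can be solved in $\Oh(r^4(\Delta+1)+\mx)$ time.
\end{proposition}

\begin{proof}
Start with $F=\bigcup_i F_i$. Keep a list of the edges of $F$ of each type, and a list of the exposed vertices of each class. Take a sample $W$ from the fronts of these lists. Since $|W|=\Oh(r^2)$, we can build $H^*[W]$ and run a search in it in $\Oh(r^4)$ time. No edge of $F$ leaves $W$, so any path found is $F$-augmenting in $H^*$. Augment along it, put the sampled vertices and their matching edges back into the appropriate lists, and repeat.

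By Lemma~\ref{lem:sample}, a search fails only when $F$ is maximum in $H^*$. By Lemma~\ref{lem:transfer}, this happens after $\Delta$ augmentations, and $F$ can then be turned into a maximum matching of $G$.
\end{proof}

\begin{theorem}\label{thm:mw}
A maximum matching of any graph $G$ can be computed in $\Oh(mw(G)^4\cdot n+m)$ time.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:small} at every node with a connected quotient. There are fewer than $n$ such nodes, and $r\leq mw(G)$ at each. Every edge is crossing at exactly one node, so the values $\mx$ sum to $m$. The values $\Delta$ telescope to $\mu(G)\leq n/2$.
\end{proof}

\subsection{Large quotients: $(q,q-3)$-graphs}\label{sec:large}

We return to one instance of {\sc Module Matching}, and look for a matching of $H$ with at least $\mu(G)-4$ edges.

\subsubsection*{Peeling}

\begin{definition}
Let $U$ be a union of parts. A part $A\subseteq U$ is {\em isolated} in $U$ if it has no neighbour in $U\setminus A$. It is {\em almost universal} in $U$ if at most two vertices of $U\setminus A$ are nonadjacent to it. The instance is {\em peelable} if every nonempty union of parts contains a part of one of these two kinds.
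\end{definition}

\begin{lemma}\label{lem:peel}
In $\Oh(\mx)$ time, we can either compute a matching of $H$ with at least $\mu(G)-4$ edges, or find that the instance is not peelable.
\end{lemma}

\begin{proof}
First consider disjoint vertex-sets $A$ and $B$, completely adjacent to each other, that carry matchings $F_A$ and $F_B$. Suppose $|A|\leq|B|$. List $B$ with its exposed vertices first and matched pairs consecutive. Match $A$ to the first $|A|$ vertices, and keep the edges of $F_B$ that are untouched. This gives $|A|+\min\{|F_B|,\lfloor(|B|-|A|)/2\rfloor\}$ edges. So, whichever set is larger, we obtain in $\Oh(|A|+|B|)$ time a matching of size at least
\begin{equation}\label{eq:join}
\min\Big\{\,|A|+|F_B|,\ \ |B|+|F_A|,\ \ \big\lfloor (|A|+|B|)/2\big\rfloor\,\Big\}.
\end{equation}

Now delete isolated or almost universal parts, one after the other. If we get stuck, the instance is not peelable. Otherwise we put the parts back in reverse order, and maintain a matching $F$ of $H[U]$, for the current union $U$, such that
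\[ |F|\geq\mu(G[U])-4. \]
Let $A$ be the next part, let $F_A$ be its given maximum matching, and let $\mu'=\mu(G[U\cup A])$. If $A$ is isolated in $U \cup A$, adding $F_A$ to $F$ preserves the invariant. Otherwise, let $Y$ consist of the non-neighbours of $A$ in $U$ and their partners in $F$, so that $|Y|\leq 4$. We keep the edges of $F$ inside $Y$, and apply the construction above to $A$ and $B=U\setminus Y$, where $F_B$ is the rest of $F$.
\begin{itemize}
\item If the first term attains the minimum in~\eqref{eq:join}, the new matching has size at least
$|A|+|F|\geq|A|+\mu(G[U])-4\geq\mu'-4$.
\item Each of the other two terms is at least $\mu(G[A\cup B])\geq\mu'-|Y|\geq\mu'-4$, whatever the previous error was.
\end{itemize}
The invariant is therefore preserved.

For the running time, we maintain for each remaining part $A$ the number $d(A)$ of its remaining neighbours outside $A$. This costs $\Oh(|E(Q)|)=\Oh(\mx)$ in total. Each round of deletions scans the remaining parts, deletes all the isolated ones, and then looks for one almost universal part $A$. At that point $d(A)\geq 1$, and at most $|A|+d(A)+2\leq 4|A|\,d(A)$ vertices remain. So the $|A|\,d(A)$ crossing edges deleted with $A$ pay both for the next round and for putting $A$ back. The first round costs $\Oh(|V|)$.
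\end{proof}

\subsubsection*{The greedy matching}

If Lemma~\ref{lem:peel} returns a matching, we call it the {\em greedy matching}. Otherwise, let $T$ be any spanning forest of the subgraph of $G$ induced by the one-vertex parts. The greedy matching is then the union of $\bigcup_iF_i$ with a maximum matching of $T$, which is found by repeatedly matching a leaf to its neighbour and deleting both. Either way we obtain a matching of $H$ in $\Oh(\mx)$ time.

\begin{proposition}\label{prop:large}
If $Q$ and the parts are as in the conclusion of Lemma~\ref{lem:structure}, then the greedy matching has at least $\mu(G)-4$ edges.
\end{proposition}

\begin{proof}
We identify each part with its vertex in $Q$. In the first three cases below we show that the instance is peelable, so that Lemma~\ref{lem:peel} applies. Fix a nonempty union of parts, and call these parts {\em present}.

\medskip\noindent{\em Case $\overline Q$ is a thin spider, possibly with a head.}
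A present $s_i$ is nonadjacent only to $c_i$. If no $s_i$ is present, every present part is isolated.

\medskip\noindent{\em Case $\overline Q$ is a cycle or a spiked path.}
Any present free part is almost universal. If there is none, every present part is almost universal.

\medskip\noindent{\em Case $Q$ or $\overline Q$ is a spiked chain, possibly with a head.}
Complementation exchanges ``even'' and ``odd'' in the adjacency rule. We argue for $Q$; the same exchange gives the argument for $\overline Q$. The first present part in the list is adjacent to all or none of the others, unless it is some $v_i$ and $v_{i+1}$ is present too. In that event, let $j\in\{i,i+1\}$ be even. Only $v_{j-1}$ and $z_{j-2}$ can be present before $v_j$, and both are adjacent to it. So $v_j$ is adjacent to every other present part except $v_{j+1}$. Hence it is almost universal, unless $v_{j+1}$ is present and free. But then $j+1=t$ is odd, only $v_{t-2},v_{t-1},v_t$ and the head can be present, and $v_t$ is isolated.

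\medskip\noindent{\em Remaining cases.}
It suffices to show that $\mu(G)\leq\sum_i|F_i|+\mu(T)+4$. Note that $T$ contains every bridge of $G$ between one-vertex parts. If $Q$ is a cycle, then $G=Q$ and $T$ is a Hamiltonian path, so $\mu(G)=\mu(T)$. If $Q$ is a thin spider, possibly with a head, then $c_1,\ldots,c_t$ cover the crossing edges and $T$ contains the $t$ edges $c_is_i$. Thus $\mu(G)\leq\sum_i|F_i|+t\leq\sum_i|F_i|+\mu(T)$. If $Q$ is a spiked path, then every crossing edge that avoids the four vertices $v_2,v_3,v_{t-2},v_{t-1}$ lies in $T$, and the inequality follows.
\end{proof}

\subsubsection*{Main result}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given only a graph $G$, computes a maximum matching in $\Oh(k^4\cdot n+m)$ time, where $k=\min\{mw(G),q(G)\}$.
\end{theorem}

\begin{proof}
We solve each instance of {\sc Module Matching} as follows.
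\begin{enumerate}
\item Compute the greedy matching.
\item Run up to five searches in $H$, augmenting after each success. If one fails, return the current matching.
\item If all five succeed, solve the instance afresh by Proposition~\ref{prop:small}.
\end{enumerate}
A matching returned in Step~2 is maximum in $H$, and so it is a solution by Lemma~\ref{lem:transfer}. Steps~1 and~2 take $\Oh(\mx)$ time. We always have $r\leq mw(G)$. If $r>q(G)+1$, then the quotient is prime, and by Lemma~\ref{lem:structure} and Proposition~\ref{prop:large} at most four searches can succeed. Hence Step~3 is reached only when $r\leq k+1$, and each node costs $\Oh(k^4(\Delta+1)+\mx)$. We sum these costs as in Theorem~\ref{thm:mw}.
\end{proof}

\section{A quadratic dependency on the parameter}\label{sec:quadratic}

The path in Lemma~\ref{lem:sample} visits each class at most twice, so most edges of $H^*[W]$ are superfluous. A gadget in the spirit of Gabow's sparse substitutes~\cite{Gab83} exploits this. It also removes the logarithmic factor from the bound of~\cite{KrN18}.

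\begin{theorem}
The running time in Theorem~\ref{thm:main} can be reduced to $\Oh(k^2\cdot n+m)$.
\end{theorem}

\begin{proof}
It suffices to perform each search of Proposition~\ref{prop:small} in a graph $D$ of size $\Oh(r^2)$. Start with the sample $W$ and the edges of $F$ inside it. For each class $C$, add two {\em connectors}. A connector is a matched edge $aa'$ on two new vertices, where $a$ is joined to all of $W\cap C$. For distinct connectors $aa'$ and $bb'$, join $a'$ to $b'$ if their classes are adjacent in $H^*$. Here each clique $V(F_i)$ counts as adjacent to itself.

If $F$ is not maximum, take the path of Lemma~\ref{lem:sample} and give each of its vertices a connector of its own. Replacing every non-matching edge $uv$ by $(u,a,a',b',b,v)$ gives an augmenting path of $D$.

Conversely, an augmenting path of $D$ has its ends in $W$, and alternation forces each of its excursions out of $W$ to have the form $(u,a,a',b',b,v)$. The vertices $u$ and $v$ are distinct and their classes are adjacent, so $uv$ is an edge of $H^*$. Replacing each excursion by this edge gives an $F$-augmenting path of $H^*[W]$.
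\end{proof}

\begin{thebibliography}{99}

\bibitem{Bab98}
L.~Babel. Tree-like $P_4$-connected graphs. {\em Discrete Math.}, 191:13--23, 1998.

\bibitem{Bab00}
L.~Babel. Recognition and isomorphism of tree-like $P_4$-connected graphs. {\em Discrete Appl. Math.}, 99:295--315, 2000.

\bibitem{BaO99}
L.~Babel and S.~Olariu. On the $p$-connectedness of graphs -- a survey. {\em Discrete Appl. Math.}, 95:11--33, 1999.

\bibitem{Ber57}
C.~Berge. Two theorems in graph theory. {\em Proc. Nat. Acad. Sci. USA}, 43:842--844, 1957.

\bibitem{CDP18}
D.~Coudert, G.~Ducoffe, and A.~Popa. Fully polynomial FPT algorithms for some classes of bounded clique-width graphs. In {\em SODA}, 2018. arXiv:1707.05016.

\bibitem{DuP18}
G.~Ducoffe and A.~Popa. The use of a pruned modular decomposition for Maximum Matching algorithms on some graph classes. arXiv:1804.09407, 2018.

\bibitem{Edm65}
J.~Edmonds. Paths, trees, and flowers. {\em Canad. J. Math.}, 17:449--467, 1965.

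\bibitem{Gab83}
H.~N. Gabow. An efficient reduction technique for degree-constrained subgraph and bidirected network flow problems. In {\em STOC}, 1983.

\bibitem{Gab18}
H.~N. Gabow. Data structures for weighted matching and extensions to $b$-matching and $f$-factors. {\em ACM Trans. Algorithms}, 14, 2018.

\bibitem{GaT85}
H.~N. Gabow and R.~E. Tarjan. A linear-time algorithm for a special case of disjoint set union. {\em J. Comput. System Sci.}, 30:209--221, 1985.

\bibitem{Gal67}
T.~Gallai. Transitiv orientierbare Graphen. {\em Acta Math. Acad. Sci. Hungar.}, 18:25--66, 1967.

\bibitem{HeK19}
F.~Hegerfeld and S.~Kratsch. On adaptive algorithms for maximum matching. In {\em ICALP}, 2019. arXiv:1904.11244.

\bibitem{JaO95}
B.~Jamison and S.~Olariu. $P$-components and the homogeneous decomposition of graphs. {\em SIAM J. Discrete Math.}, 8:448--463, 1995.

\bibitem{KrN18}
S.~Kratsch and F.~Nelles. Efficient and adaptive parameterized algorithms on modular decompositions. In {\em ESA}, 2018. arXiv:1804.10173.

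\bibitem{McS99}
R.~M. McConnell and J.~P. Spinrad. Modular decomposition and transitive orientation. {\em Discrete Math.}, 201:189--241, 1999.

\bibitem{MNN18}
G.~B. Mertzios, A.~Nichterlein, and R.~Niedermeier. A linear-time algorithm for maximum-cardinality matching on cocomparability graphs. {\em SIAM J. Discrete Math.}, 32, 2018.

\bibitem{OAI26}
OpenAI. Almost-linear-time maximum-cardinality matching in general graphs. Preprint, \url{github.com/openai/math}, September 2026.

\bibitem{YuY93}
M.-S. Yu and C.-H. Yang. An $O(n)$ time algorithm for maximum matching on cographs. {\em Inform. Process. Lett.}, 47:89--93, 1993.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:structure}}\label{app:structure}

If $G$ is $p$-connected, we apply Theorem~\ref{thm:Babel}. Otherwise take $R$ from Theorem~\ref{thm:JO}, and let $Q_0$ be the quotient of $G-R$, with clique $K$ and stable set $S$. The modules represented in $Q_0$, together with $R$, partition $G$ into modules. The quotient of this partition is $Q_0+h$, where the new vertex $h$ has neighbourhood $K$.

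Every vertex of $Q_0$ lies on an induced $P_4$ of $Q_0$. Indeed, some induced $P_4$ of $G-R$ meets both the corresponding module and its complement. Being prime, this $P_4$ has at most one vertex in each module of the partition. In a split graph, an induced $P_4$ has its middle vertices in the clique and its ends in the stable set. So $K$ and $S$ are nonempty, and they are determined by $Q_0$.

The vertex $h$ lies on no induced $P_4$, since its neighbours form a clique and its non-neighbours form a stable set. Hence no pair $\{h,w\}$ is a module of $Q_0+h$. Neither is $V(Q_0)$, because $K$ and $S$ are nonempty. As $Q_0$ is prime, there is no other candidate for a nontrivial module. Thus $Q_0+h$ is prime, and it equals $Q$.

It follows that $Q_0$ has more than $q$ vertices, so Theorem~\ref{thm:Babel} applies to $G-R$. Cycles of length at least five and spiked paths contain an induced $C_5$ or $2K_2$, so neither they nor their complements are split. Therefore $Q_0$ or $\overline{Q_0}$ is a thin spider or a spiked chain. By the uniqueness of $(K,S)$, the vertex $h$ is its head, in $Q$ or in $\overline Q$ respectively. \qed

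\end{document}
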